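# The stable deficiency of lattices in Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lott proved that, apart from a short list, a lattice in a connected Lie group has deficiency at most 0. We show that, unless it is virtually polycyclic or virtually a 3-manifold group, it has finite-index subgroups of arbitrarily negative deficiency, and we give a rate. The proof covers all lattices except certain non-arithmetic lattices in $PU(d,1)$ and $SO_0(2d,1)$, $d\ge3$, and their extensions.

## 1. Introduction

The deficiency $\operatorname{def}(\Gamma)$ of a finitely presented group is the maximum, over its finite presentations, of the number of generators minus the number of relations.

### Previous results

Lubotzky [Lu] proved that lattices in simple Lie groups of higher rank, in $Sp(d,1)$ and in $F_4^{-20}$ have deficiency at most 0. Lott [Lo] treated all connected Lie groups, and Hillman [Hi] removed a finite normal subgroup from his conclusion.

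**Theorem (Lott, Hillman).** *A lattice of positive deficiency in a connected Lie group is isomorphic to a lattice in $PSL_2(\mathbb R)$, to a torsion-free nonuniform lattice in $\mathbb R\times PSL_2(\mathbb R)$ or $PSL_2(\mathbb C)$, or to $\mathbb Z$, $\mathbb Z^2$ or the Klein bottle group.*

Lott's main tool is the inequality
$$\operatorname{def}(\Gamma)\le 1+b_1^{(2)}(\Gamma)-b_2^{(2)}(\Gamma).\tag{1}$$
From it he also obtained $\operatorname{def}(\Gamma)\le 1-c\cdot\operatorname{covol}(\Gamma)$ for lattices in $SO(4,1)$, $SU(2,1)$ and $PSL_2(\mathbb R)^2$. For most lattices, however, both $L^2$-Betti numbers in (1) vanish. For particular families, negative deficiencies can be extracted from the congruence subgroup property, or from growth of the rational $b_2$ when $b_1=0$. I know of no general result beyond the theorem above.

### New results

The bound 0 cannot be lowered for individual lattices, since the product of two free groups of rank two has deficiency 0. We therefore consider the *stable deficiency*
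$$\operatorname{sdef}(\Gamma)=\sup_{\Gamma_0\le\Gamma}\ \inf_{\Gamma'\le\Gamma_0}\operatorname{def}(\Gamma'),$$
where all subgroups have finite index. It is a commensurability invariant. Positive deficiency passes to finite-index subgroups, so the Lott–Hillman theorem describes, up to finite index, the lattices with $\operatorname{sdef}\ge1$. We determine the other values.

Let $\Gamma$ be a lattice in a connected Lie group $G$. Divide $G$ by its largest connected amenable normal subgroup, and let $\bar G$ be the adjoint group of the quotient. The image $\bar\Gamma$ of $\Gamma$ in $\bar G$ is a lattice, and the kernel $N$ of $\Gamma\to\bar\Gamma$ is virtually polycyclic ([Ge], [Ra, 5.17], [Mi, Lemma 2.2]).

Call $\Gamma$ *exceptional* if $\bar\Gamma$ is non-arithmetic and, for some $d\ge3$, either

- $\bar G=PU(d,1)$, or
- $\bar G=SO_0(2d,1)$ and $\bar\Gamma\backslash\mathbb H^{2d}$ contains no immersed totally geodesic hypersurface of finite volume.

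**Theorem A.** *Let $\Gamma$ be a non-exceptional lattice in a connected Lie group. Then one of the following holds.*

1. *$\Gamma$ is virtually polycyclic of Hirsch length $h$, and $\operatorname{sdef}(\Gamma)=h(3-h)/2$.*
2. *$\Gamma$ is virtually the fundamental group of a finite-area hyperbolic surface, and $\operatorname{sdef}(\Gamma)=+\infty$.*
3. *$\Gamma$ is virtually the fundamental group of a finite-volume hyperbolic 3-manifold or of a circle bundle over a finite-area hyperbolic surface. Then $\operatorname{sdef}(\Gamma)$ is 0 if this manifold is closed, and 1 otherwise.*
4. *$\operatorname{sdef}(\Gamma)=-\infty$. Moreover, there are $c>0$ and subgroups $\Gamma'$ of arbitrarily large finite index $i$ with*
$$\operatorname{def}(\Gamma')\le -c\,\frac{\log i}{\log\log i}.$$

*If $\bar G$ has real rank at least 2, then case 4 holds with the stronger bound $-c(\log i/\log\log i)^2$.*

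Thus a non-exceptional lattice has $\operatorname{sdef}\ge0$ exactly when it is virtually the fundamental group of a compact 3-manifold. Case 4 includes every arithmetic lattice in a rank one group whose symmetric space has dimension at least 4. It also includes every finite-volume hyperbolic manifold group of odd dimension at least 5, arithmetic or not. For exceptional lattices I do not improve on Lott's bound.

The rank one cases rest on a sharpening of (1).

**Theorem B.** *Let $\ell$ be a prime. Let $\Gamma$ be an infinite group that has a finite classifying space and is residually a finite $\ell$-group. Let $x\in H^1(\Gamma;\mathbb F_\ell)$, and let $r$ be the rank of $x\cup:H^2(\Gamma;\mathbb F_\ell)\to H^3(\Gamma;\mathbb F_\ell)$. Then*
$$\operatorname{def}(\Gamma)\le 1+b_1^{(2)}(\Gamma)-b_2^{(2)}(\Gamma)-(1-1/\ell)\,r .$$

Our subgroups are preimages of split tori in congruence quotients. To show that the relevant cup products are nonzero, we use algebraic $K$-theory for real hyperbolic manifolds and Shimura varieties in positive characteristic for ball quotients. The congruence subgroup property is not used.

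## 2. Preliminaries

For a field $k$, and for a normal subgroup $N$ generated by $s$ elements, we have the elementary bounds
$$\operatorname{def}(\Gamma)\le b_1(\Gamma;k)-b_2(\Gamma;k),\qquad \operatorname{def}(\Gamma)\le\operatorname{def}(\Gamma/N)+s.\tag{2}$$

For $a\in\{1,2\}$, say that $\Gamma$ has property $(D_a)$ if there are $c,C>0$ such that, for infinitely many $m$, it has a subgroup of index at most $m^{Cm}$ and deficiency at most $-cm^a$. The indices $i$ of these subgroups tend to infinity, and $\log i/\log\log i=O(m)$. So $(D_1)$ and $(D_2)$ give the two rates in Theorem A.

Property $(D_a)$ passes to finite-index overgroups. By (2), it also passes from $\Gamma/N$ to $\Gamma$ when $N$ is finitely generated.

### Congruence quotients

Let $\mathbf G$ be a simply connected semisimple Chevalley group, with split maximal torus $\mathbf T$, character lattice $X^*$ and Weyl group $W$. Let $F\subset\mathbb C$ be a number field, and let $\Gamma\subset\mathbf G(F)$ be finitely generated and Zariski dense.

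The letter $\mathfrak q$ denotes a degree one prime of $F$, with residue field $\mathbb F_q$. We discard finitely many primes whenever necessary. Put
$$Q_{\mathfrak q}=\mathbf G(\mathbb F_q),\qquad T_{\mathfrak q}=\mathbf T(\mathbb F_q).$$
Reduction $\Gamma\to Q_{\mathfrak q}$ is onto for almost all $\mathfrak q$. This is strong approximation [MVW, No], applied to the Zariski closure of $\Gamma$ in $\operatorname{Res}_{F/\mathbb Q}\mathbf G$. Let $\Gamma_{\mathfrak q}$ be the preimage of $T_{\mathfrak q}$.

Suppose that $\mathbf G$ is almost simple. For large $q$, the group $Q_{\mathfrak q}$ is quasisimple with trivial Schur multiplier [St]. By Goursat's lemma, $\Gamma$ maps onto any finite product of the $Q_{\mathfrak q}$ with distinct residue characteristics.

A set of primes of positive density contains, for all large $m$, at least $m$ primes with distinct residue characteristics at most $m^2$. For positive upper density the same holds for infinitely many $m$. The intersection of the corresponding $m$ groups $\Gamma_{\mathfrak q}$ has index at most $m^{2m\dim\mathbf G}$.

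This setting applies to an irreducible lattice in any nontrivial connected adjoint semisimple group without compact factors, other than $PSL_2(\mathbb R)$. By arithmeticity in higher rank [Ma] and local rigidity in rank one [Ra, GR], a torsion-free finite-index subgroup embeds Zariski densely in some $\mathbf G(F)$ with $\mathbf G$ almost simple. One projects to a simple factor, conjugates, and lifts to the simply connected algebraic cover.

**Lemma 1.** *An irreducible lattice in a nontrivial connected adjoint semisimple group without compact factors has, for some $C$ and all large $m$, a subgroup of index at most $m^{Cm}$ with $b_1(\,\cdot\,;\mathbb F_2)\ge m$.*

*Proof.* For $PSL_2(\mathbb R)$, use cyclic covers of a surface. Otherwise, an intersection of $m$ groups $\Gamma_{\mathfrak q}$ as above maps onto $\prod T_{\mathfrak q}$, and hence onto $(\mathbb Z/2)^m$. ∎

## 3. Higher rank

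**Proposition 2.** *A lattice in a connected adjoint semisimple group of real rank at least 2 without compact factors has $(D_2)$.*

*Proof.* A reducible lattice is virtually a product of irreducible ones, and it suffices to treat two factors. Take subgroups of the factors as in Lemma 1, with first mod 2 Betti numbers $\beta,\beta'\ge m$. By (2) and the Künneth formula, their product has deficiency at most
$$\beta+\beta'-\beta\beta'\le1-(m-1)^2.$$

Now let the lattice be irreducible, and pass to $\Gamma\subset\mathbf G(F)$ as in §2. By Prasad–Raghunathan [PR], $\Gamma$ contains a subgroup $A\cong\mathbb Z^2$ of semisimple elements. After shrinking $A$, enlarging $F$ and conjugating, we have $A\subset\mathbf T(F)$.

The group $F^\times$ is the product of a finite group and a free abelian group. We can therefore fix a prime $\ell\nmid|W|$ for which $A/\ell\to\mathbf T(F)/\ell$ is injective. Put
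$$V_{\mathfrak q}=T_{\mathfrak q}/\ell,\qquad K_{\mathfrak q}=\ker(A/\ell\to V_{\mathfrak q}).$$
By Kummer theory and Chebotarev's theorem, an element of $F^\times$ that is not an $\ell$-th power remains a non-$\ell$-th power modulo a positive density of primes. So each line $L\subset A/\ell\cong\mathbb F_\ell^2$ satisfies $L\not\subset K_{\mathfrak q}$ for a positive density of $\mathfrak q$.

Let $m$ be large. By the pigeonhole principle, choose $\mathfrak q_1,\dots,\mathfrak q_m$ with the same proper kernel. Choose a line $L$ containing this kernel, and then $\mathfrak q_{m+1},\dots,\mathfrak q_{2m}$ whose kernels do not contain $L$. We can take all the residue characteristics distinct and at most $m^2$.

Put $\Gamma'=\bigcap\Gamma_{\mathfrak q_i}$, which contains $A$, and $V_i=V_{\mathfrak q_i}$. Let $Z$ be the image of
$$H_2(\Gamma';\mathbb Z)\longrightarrow H_2\Big(\bigoplus V_i;\mathbb Z\Big)=\bigoplus_i\Lambda^2V_i\ \oplus\ \bigoplus_{i<j}V_i\otimes V_j .$$
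The normalizer of $\Gamma'$ in $\Gamma$ induces all of $W^{2m}$ on $\bigoplus V_i$, so $Z$ is $W^{2m}$-invariant.

Let $e_i$ be averaging over the $i$-th copy of $W$. It vanishes on $V_i$ and is the identity on the other $V_j$. Hence $(1-e_i)(1-e_j)$ is the projection onto $V_i\otimes V_j$, and this projection preserves $Z$.

For $i\le m<j$, the kernels $K_{\mathfrak q_i}$ and $K_{\mathfrak q_j}$ are proper and meet trivially. So some functionals on $V_i$ and on $V_j$ pull back to independent functionals on $A/\ell$. The fundamental class of $A$ therefore has a nonzero component in $V_i\otimes V_j$. It follows that $\dim Z\ge m^2$.

Finally, $b_1(\Gamma';\mathbb Q)=0$ by Margulis' normal subgroup theorem [Ma]. By (2) and universal coefficients,
$$\operatorname{def}(\Gamma')\le-\dim\big(H_2(\Gamma';\mathbb Z)\otimes\mathbb F_\ell\big)\le-m^2.\qquad∎$$

## 4. Proof of Theorem B

The proof combines monotonicity in $\ell$-power towers, as in [BLLS], with the description of cup product as the linear term of an equivariant differential, as in [PS].

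Let $Y$ be a finite classifying space for $\Gamma$. For a field $k$, put
$$\varphi_k(\Gamma)=(b_0-b_1+b_2)(\Gamma;k)=\chi(Y^{(2)})-\operatorname{rank}\big(d:C^2(Y;k)\to C^3(Y;k)\big).$$
Write $\varphi=\varphi_{\mathbb F_\ell}$. Then $\varphi\ge\varphi_{\mathbb Q}$, and $\operatorname{def}\le1-\varphi$ by (2).

Suppose that $x\ne0$. The mod $\ell$ cochain complex of the cover associated with $\ker x$ is free over
$$R=\mathbb F_\ell[\mathbb Z/\ell]=\mathbb F_\ell[t]/(t^\ell),$$
and its reduction modulo $t$ is $C^*(Y;\mathbb F_\ell)$. Put the differential $C^2\to C^3$ in Smith normal form over $R$. Let $n_0$ diagonal entries equal $1$, and let $n_1$ equal $t$. Then $n_0$ is the rank of $d$ on $Y$.

An element $\gamma$ acts on $R/t^2$ by $1+x(\gamma)t$. So the connecting map $H^2\to H^3$ of the sequence $0\to tR/t^2\to R/t^2\to\mathbb F_\ell\to0$ is $\pm x\cup$. The Smith form shows that its rank is at most $n_1$. Thus the differential of the cover has $\mathbb F_\ell$-rank at least $\ell n_0+(\ell-1)r$, which gives
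$$\varphi(\Gamma)\ge\varphi(\ker x)/\ell+(1-1/\ell)r.\tag{3}$$

Choose normal subgroups $\Gamma=\Gamma_0>\Gamma_1>\cdots$ with trivial intersection and successive indices $\ell$, taking $\Gamma_1=\ker x$ if $x\neq0$. Apply (3) at every step, dropping the last term after the first step. This yields
$$\varphi(\Gamma)\ge\varphi_{\mathbb Q}(\Gamma_s)/\ell^s+(1-1/\ell)r\qquad(s\ge1).$$
By Lück's approximation theorem [Lü], the first term on the right tends to $b_2^{(2)}(\Gamma)-b_1^{(2)}(\Gamma)$. ∎

## 5. Active primes

Return to $\Gamma\subset\mathbf G(F)$. In §§5–7, $\ell$ is a prime not dividing $|W|$, hence odd. Cohomology has coefficients in $\mathbb F_\ell$ unless indicated, and we consider only primes with $q\equiv1\pmod\ell$.

The order formula for Chevalley groups gives $[Q_{\mathfrak q}:T_{\mathfrak q}]\equiv|W|\not\equiv0\pmod \ell$. Pulling back the standard generators of $H^*(\mathbb F_q^\times)$ along characters gives a $W$-equivariant isomorphism
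$$H^*(T_{\mathfrak q})=\Lambda(X^*/\ell)\otimes\operatorname{Sym}(X^*/\ell).$$
We write $x(\chi)$ and $y(\chi)$ for the generators of degrees 1 and 2 associated with a character $\chi$.

Call $\mathfrak q$ *active* for $\Gamma$ if the image of $H^3(T_{\mathfrak q})\to H^3(\Gamma_{\mathfrak q})$ is not contained in the image of $H^3(\Gamma)$.

Each element of $W$ is induced by an element of $\Gamma$ normalizing $\Gamma_{\mathfrak q}$, and conjugation by that element fixes classes restricted from $\Gamma$. Hence:

$(*)$ *If $\mathfrak q$ is not active, then $H^3(T_{\mathfrak q})\to H^3(\Gamma_{\mathfrak q})$ kills $wu-u$ for all $w\in W$ and all $u$.*

**Proposition 3.** *Let $\mathbf G$ be almost simple. Suppose that $\Gamma$ has a finite classifying space and that $b_1^{(2)}(\Gamma)=0$. Suppose that, for infinitely many $\ell$, the active primes have positive upper density. Then every finite-index subgroup of $\Gamma$ has $(D_1)$.*

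*Proof.* Let $\Gamma^1$ have finite index in $\Gamma$, and embed $\Gamma$ in some $GL_s(\mathcal O_F[1/a])$. Choose $\ell$ as in the hypothesis and prime to $a[\Gamma:\Gamma^1]$. Reduce $\Gamma^1$ modulo a prime above $\ell$, and let $\Gamma^0\le\Gamma^1$ be the preimage of a Sylow $\ell$-subgroup of the image. Then $\Gamma^0$ is residually a finite $\ell$-group, and $[\Gamma:\Gamma^0]$ is prime to $\ell$.

Almost every prime active for $\Gamma$ is active for $\Gamma^0$. Indeed, $\Gamma=\Gamma^0\Gamma_{\mathfrak q}$ by strong approximation. If $u\in H^3(\Gamma_{\mathfrak q})$ and $v\in H^3(\Gamma^0)$ agree on $\Gamma^0_{\mathfrak q}$, the double coset formula shows that $[\Gamma:\Gamma^0]u$ is the restriction of the transfer of $v$ to $\Gamma$. It thus suffices to prove $(D_1)$ for $\Gamma$ when $\Gamma=\Gamma^0$.

For infinitely many $m$, there are active primes $\mathfrak q_1,\dots,\mathfrak q_m$ with distinct residue characteristics at most $m^2$. For $I\subset\{1,\dots,m\}$ put $\Gamma_I=\bigcap_{i\in I}\Gamma_{\mathfrak q_i}$, with $\Gamma_\emptyset=\Gamma$, and let $\Gamma'=\Gamma_{\{1,\dots,m\}}$.

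All indices are prime to $\ell$, so restriction embeds each $H^*(\Gamma_I)$ in $H^*(\Gamma')$. Transfer divided by the index is an $H^*(\Gamma_I)$-linear projection
$$E_I:H^*(\Gamma')\to H^*(\Gamma_I),$$
and $E_JE_I=E_J$ for $J\subset I$. These projections have two further properties.

- If $i\notin I$, then $E_I=E_\emptyset$ on $H^*(\Gamma_{\mathfrak q_i})$. This is the double coset formula for $\Gamma=\Gamma_I\Gamma_{\mathfrak q_i}$.
- If $u$ is pulled back from $T_{\mathfrak q_i}$, then $E_\emptyset u$ is pulled back from $Q_{\mathfrak q_i}$. So $E_\emptyset u=0$ if $u$ has degree 1 or 2.

The space $H^3(T_{\mathfrak q_i})$ is spanned by products. Since $\mathfrak q_i$ is active, there are classes $x_i,y_i$ of degrees 1 and 2, pulled back from $T_{\mathfrak q_i}$, with $x_iy_i\notin H^3(\Gamma)$. Put $x=\sum x_i$.

For $a\neq b$ and every $j$, we have $E_{\{j\}}(x_ay_b)=0$. If $a\ne j$, this follows from $E_{\{b,j\}}(x_ay_b)=E_\emptyset(x_a)\,y_b=0$. If $a=j$, it follows from $E_{\{j\}}(y_b)=0$. Consequently
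$$(E_{\{j\}}-E_\emptyset)(xy_b)=(E_{\{j\}}-E_\emptyset)(x_by_b).$$
The right side is zero for $b\ne j$ and nonzero for $b=j$. So $xy_1,\dots,xy_m$ are linearly independent, and Theorem B gives $\operatorname{def}(\Gamma')\le1-2m/3$. ∎

## 6. Odd-dimensional hyperbolic manifolds and submanifolds

Let $n=2j-1\ge3$. The closed invariant form $\operatorname{tr}\big((h^{-1}dh)^n\big)$ on positive definite Hermitian matrices defines the Borel class $\mathrm{bo}_n\in H^n(GL(\mathbb C);\mathbb C)$, where the group is discrete. This class is additive under block sum, so it is primitive.

The use of Soulé's Chern classes and Chebotarev's theorem in the next lemma follows [Ve] and [CGZ]. For the use of stable homotopy, compare [MPS].

**Lemma 4.** *Let $Y$ be a finite connected complex, $\rho:\pi_1Y\to GL_s(F)$ a representation, and $z\in H_n(Y;\mathbb Z)$ a class with $\langle\rho^*\mathrm{bo}_n,z\rangle\ne0$. For every large prime $\ell$, there is a positive density of primes $\mathfrak q$, with $q\equiv1\pmod\ell$, for which $z$ has nonzero image in $H_n(GL_s(\mathbb F_q);\mathbb F_\ell)$.*

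*Proof.* Choose $A=\mathcal O_F[1/a]$ containing the entries of $\rho$. After replacing $z$ by a nonzero multiple, we may lift it to a stable homotopy class $\zeta\in\pi_n^{\mathrm{st}}(Y)$.

For a ring $R$, the infinite loop structure on $BGL(R)^+$ gives a natural map
$$\kappa:\pi_n^{\mathrm{st}}(BGL(R))\to K_n(R).$$
Rationally, $\kappa$ is the projection of $H_n(GL(R);\mathbb Q)$ onto its indecomposables. A primitive class vanishes on decomposables, so $\xi=\kappa(\rho_*\zeta)\in K_n(A)$ has infinite order. By Quillen's theorem $K_n(A)$ is finitely generated. Hence $\xi\notin\ell K_n(A)$ for large $\ell$.

For large $\ell$, the étale Chern class
$$K_{2j-1}(A)\otimes\mathbb Z_\ell\to H^1_{\text{ét}}(A[1/\ell],\mathbb Z_\ell(j))$$
is an isomorphism ([So]; see also [We, VI.8.2]). So $\xi$ has nonzero Chern class in $H^1_{\text{ét}}(A[1/\ell],\mu_\ell^{\otimes j})$.

This class stays nonzero over $F(\mu_\ell)$, whose degree over $F$ is prime to $\ell$. There it defines a cyclic extension of degree $\ell$. By Chebotarev's theorem, a positive density of degree one primes of $F(\mu_\ell)$ are inert in this extension.

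Let $\mathfrak q$ lie below such a prime. Then $q\equiv1\pmod\ell$, and the Chern class restricts nontrivially to $\operatorname{Spec}\mathbb F_q$. By naturality, the image of $\xi$ in $K_n(\mathbb F_q)$ is not divisible by $\ell$. So neither is the image of $\zeta$ in $\pi_n^{\mathrm{st}}(BGL_s(\mathbb F_q))$. For $2\ell-3>n$, the stable Hurewicz map in degree $n$ is an isomorphism after localizing at $\ell$. The lemma follows. ∎

Let $\mathbf H$ be the split group $\operatorname{Spin}_{2j}$, with split maximal torus $\mathbf S$, and put $S_{\mathfrak q}=\mathbf S(\mathbb F_q)$. Let $\Delta$ be a neat lattice in $\operatorname{Spin}(n,1)\subset\mathbf H(\mathbb C)$, assumed cocompact if $n=3$. By local rigidity, we may conjugate it in $\operatorname{Spin}(n,1)$ to have algebraic entries. It is Zariski dense in $\mathbf H$ by Borel's density theorem.

**Proposition 5.** *For a suitable $F$ and every large $\ell$, the following holds for a positive density of primes $\mathfrak q$. If $n=3$, the map $H^3(S_{\mathfrak q})\to H^3(\Delta_{\mathfrak q})$ is nonzero. If $n\ge5$, then $\mathfrak q$ is active for $\Delta$.*

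*Proof.* Steps 1 and 2 adapt Goncharov's construction [Go].

**Step 1: a cycle of nonzero volume.** Let $M$ be the compact manifold obtained from $\Delta\backslash\mathbb H^n$ by removing horoball neighbourhoods of the cusps. By neatness, its boundary components $\partial_cM$ are tori with unipotent fundamental groups $P_c$.

For each cusp, take upper half-space coordinates $(u,v)$, $v>0$, with the cusp at infinity. Its parabolic subgroup is defined over the real algebraic numbers. So we may choose the origin so that dilation by 2 is given by an element $t_c\in\operatorname{Spin}(n,1)$ with algebraic entries. Then $t_cpt_c^{-1}=p^2$ for $p\in P_c$.

Attach to $\partial_cM$ the mapping torus $B_c$ of the doubling map of this torus, and put $Y=M\cup\bigcup_c B_c$. Sending the stable letters to the $t_c$ extends the inclusion of $\Delta$ to a homomorphism $\pi_1Y\to\operatorname{Spin}(n,1)$. Choose $F$ so that its image lies in $\mathbf H(F)$.

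Let $e=2^{n-1}-1$. The cycle $e[\partial_cM]$ bounds a chain $\sigma_c$ in $B_c$, so $z=e[M]-\sum\sigma_c$ is a cycle in $Y$. The volume form has the primitive
$$\eta_c=\pm\frac{du_1\cdots du_{n-1}}{(n-1)v^{n-1}},$$
which is invariant under $P_c$ and $t_c$. Extend the developing map of $M$ to an equivariant piecewise smooth map $\tilde Y\to\mathbb H^n$. Stokes' theorem, applied to $\sigma_c$ and to the removed cusps, gives
$$\int_z\mathrm{vol}=e\Big(\operatorname{vol}M-\sum_c\int_{\partial_cM}\eta_c\Big)=e\operatorname{vol}(\Delta\backslash\mathbb H^n)\ne0.$$

**Step 2: the Borel class.** Let $\rho$ be a half-spin representation of $\mathbf H$. It induces an equivariant map from $\mathbb H^n$ to the positive definite Hermitian matrices. Up to scale, the differential at the base point sends an orthonormal basis to Clifford matrices $\gamma_1,\dots,\gamma_n$. These anticommute, and their product is a nonzero scalar because $n$ is odd. Hence
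$$\sum_\sigma\operatorname{sgn}(\sigma)\operatorname{tr}(\gamma_{\sigma(1)}\cdots\gamma_{\sigma(n)})=n!\operatorname{tr}(\gamma_1\cdots\gamma_n)\ne0 .$$
So the Borel form pulls back to a nonzero multiple of the volume form, and Lemma 4 applies to $z$.

For the primes it provides, $H^n(\mathbf H(\mathbb F_q))\to H^n(Y)$ is nonzero. Let $Y'\to Y$ be the cover defined by the preimage of $S_{\mathfrak q}$. Its degree is prime to $\ell$, so
$$H^n(S_{\mathfrak q})\to H^n(Y')\quad\text{is nonzero.}\tag{4}$$
If $n=3$, then $Y=M$, and we are done.

**Step 3: the case $n\ge5$.** Now $j\ge3$. Take the standard basis $\epsilon_1,\dots,\epsilon_j$ of the character lattice of $\mathbf S$ modulo $\ell$. The Weyl group acts by permutations and even sign changes. Put $x_a=x(\epsilon_a)$ and $y_a=y(\epsilon_a)$.

Let $J\subset H^*(S_{\mathfrak q})$ be the ideal generated by the classes $wu-u$ of degree 3. It contains:

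- $x_ax_bx_c$, which is negated by a transposition;
- $x_ay_b$ for $a\neq b$, which is negated by changing the signs of $\epsilon_a$ and of some $\epsilon_c$ with $c\ne a,b$;
- $x_ay_a-x_by_b$.

Therefore $J$ contains every $x_ay_by_c$. This is clear if $a\ne b$. If $a=b$, replace $x_ay_a$ by $x_{a'}y_{a'}$ with $a'\ne c$. Every monomial of odd degree at least 5 is divisible by some $x_ax_bx_c$ or some $x_ay_by_c$. Hence $H^n(S_{\mathfrak q})\subset J$.

Write $Y'=M'\cup B'$, where $M'$ and $B'$ are the preimages of $M$ and $\bigcup B_c$. Then $M'$ is a classifying space for $\Delta_{\mathfrak q}$.

The normal subgroup $P_c[1/2]$ of $\pi_1B_c=P_c[1/2]\rtimes\mathbb Z$ reduces to elements of $q$-power order, whereas $|S_{\mathfrak q}|$ is prime to $q$. So, on each component of $B'$, the homomorphism to $S_{\mathfrak q}$ factors through $\mathbb Z$. All classes from $S_{\mathfrak q}$ of degree at least 2 therefore vanish on $B'$.

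Suppose that $\mathfrak q$ is not active. By $(*)$, the generators of $J$ vanish on $M'$. Since $n-3\geq2$, each class in $H^n(S_{\mathfrak q})$ then pulls back to a sum of products of a class vanishing on $M'$ with a class vanishing on $B'$. Such products vanish on $Y'$. This contradicts (4). ∎

**Proposition 6.** *Let $\Lambda$ be a lattice in an adjoint simple group $G$ of rank one whose symmetric space has dimension at least 5. Suppose that the preimage of $\Lambda$ under some nontrivial homomorphism $\operatorname{Spin}(n,1)\to G$ is a lattice. Suppose that either $n\ge5$ is odd, or $n=3$ and this preimage is cocompact. Then $\Lambda$ has $(D_1)$.*

*Proof.* Pass to $\Gamma\subset\mathbf G(F)$ as in §2. It has a finite classifying space, and $b_1^{(2)}(\Gamma)=0$ by [Lo, Lemma 1]. The dimension assumption implies that $\mathbf G$ has rank at least 3.

The given homomorphism induces $f:\mathbf H\to\mathbf G$ with finite kernel, carrying a neat lattice $\Delta$ as above into $\Gamma$. It sends a Zariski dense set of algebraic points to algebraic points, so it is defined over $\overline{\mathbb Q}$.

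After enlarging $F$ and conjugating, we may assume that $f$ is defined over $F$ and that $f(\mathbf S)\subset\mathbf T$. Then $f(\Delta_{\mathfrak q})\subset\Gamma_{\mathfrak q}$. Restriction of characters has finite cokernel, so $H^*(T_{\mathfrak q})\to H^*(S_{\mathfrak q})$ is onto for large $\ell$.

By Proposition 3, it suffices to show that the primes given by Proposition 5 are active for $\Gamma$. Suppose that one of them is not.

If $n\ge5$, restriction along $f$ shows that every class in the image of $H^3(S_{\mathfrak q})\to H^3(\Delta_{\mathfrak q})$ comes from $\Delta$. This contradicts Proposition 5.

If $n=3$, the map $\theta:H^3(T_{\mathfrak q})\to H^3(\Delta_{\mathfrak q})$ is nonzero, and it is $W$-invariant by $(*)$. Since $\dim\mathbf S=2<\dim\mathbf T$, we can fix a nonzero character $\chi$ that is trivial on $f(\mathbf S)$. Then $\theta$ kills all multiples of $x(\chi)$ and $y(\chi)$. By invariance, it kills all multiples of $x(w\chi)$ and $y(w\chi)$. But $W$ acts irreducibly on $X^*\otimes\mathbb Q$, so $W\chi$ spans $X^*/\ell$ for large $\ell$. Thus $\theta=0$, a contradiction. ∎

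**Corollary 7.** *Every non-exceptional lattice in $SO_0(d,1)$ with $d\ge5$, in $PSp(d,1)$ with $d\ge2$, or in $F_4^{-20}$ has $(D_1)$.*

*Proof.* We verify the hypothesis of Proposition 6, using the classification of forms over number fields [PlR].

For $SO_0(d,1)$ with $d$ odd, take $n=d$. For $d$ even, take the subgroup associated with a finite-volume geodesic hypersurface. An arithmetic lattice in even dimension always has one: it comes from a quadratic form, and we can take a diagonal subform.

Lattices in the other two families are arithmetic [Co, GS], defined over a totally real field $k$. A $k$-form of $F_4^{-20}$ is the automorphism group of a reduced Albert algebra [SV]. The stabilizer of a suitable diagonal idempotent is a $k$-form of $\operatorname{Spin}(8,1)$. A subform of its quadratic form gives the required subgroup, with $n=7$.

A $k$-form of $Sp(d,1)$ is the unitary group of a quaternionic Hermitian form. A diagonal binary subform gives a $k$-form of $Sp(1,1)=\operatorname{Spin}(4,1)$. This is the spin group of a quadratic form $\psi$ of signature $(4,1)$ that is definite at the other real places. We need a $k$-anisotropic subform of signature $(3,1)$. If $\psi$ is anisotropic, any subform of that signature will do.

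Otherwise $k=\mathbb Q$, and $\psi$ is the sum of a positive definite form $\langle a,b,c\rangle$ and a hyperbolic plane. By Hilbert reciprocity, $\langle a,b,c\rangle$ is anisotropic over some $\mathbb Q_p$. The hyperbolic plane represents a negative rational number $t\in abc\,(\mathbb Q_p^\times)^2$. Over $\mathbb Q_p$, the subform $\langle a,b,c,t\rangle$ is similar to the norm form of the quaternion division algebra, so it is anisotropic. ∎

## 7. Arithmetic ball quotients

These need not contain suitable geodesic submanifolds. We instead degenerate to positive characteristic, in the spirit of work on essential dimension such as [FKW].

**Proposition 8.** *Every arithmetic lattice $\Lambda$ in $PU(d,1)$, $d\ge3$, has $(D_1)$.*

*Proof.* Up to commensurability, $\Lambda$ comes from the special unitary group of a central simple algebra $B$ of degree $d+1$ over a CM field $E$, with an involution of the second kind. The signature is $(1,d)$ at one embedding $\tau$ of $E$, and definite at the other archimedean places.

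Let $\mathcal S$ be the associated PEL moduli space of abelian varieties $\mathcal A$ with $B^{\mathrm{op}}$-action, at a fixed neat level [Ko, §§5, 8]. Then $\mathcal S(\mathbb C)$ is a finite disjoint union of ball quotients $\Gamma^{(\nu)}\backslash\mathbb B^d$. Each $\Gamma^{(\nu)}$ is a neat arithmetic subgroup of the special unitary group, and is commensurable with $\Lambda$.

Choose a Galois number field $F$ containing $\tau(E)$ and splitting $B$ at every embedding of $E$. Through $\tau$, each $\Gamma^{(\nu)}$ is Zariski dense in $SL_{d+1}(F)$.

For almost all degree one primes $\mathfrak q$, we have the following standard facts. Here $\mathcal W$ is the ring of Witt vectors of $\overline{\mathbb F}_q$, made an $\mathcal O_F$-algebra through $\mathfrak q$.

**(a)** The space $\mathcal S$ has a smooth model over $\mathcal W$ [Ko, §5]. For each prime $w\mid q$ of $E$, Morita equivalence gives $\mathcal A[w^\infty]=\mathcal G_w^{d+1}$, with $\mathcal G_w$ of height $d+1$. Conjugate primes give dual groups. By the signature condition, $\mathcal G=\mathcal G_{\tau^{-1}\mathfrak q}$ has dimension one, and the groups other than $\mathcal G$ and its dual are étale or multiplicative. The monodromy of $\mathcal G[q]$ on $\Gamma^{(\nu)}\backslash\mathbb B^d$ is reduction modulo $\mathfrak q$.

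**(b)** The basic Newton stratum is nonempty [VW], so $\mathcal G$ is connected at some $\overline{\mathbb F}_q$-point. By the Serre–Tate theorem and (a), the completed local ring $R$ at that point is the universal deformation ring of this one-dimensional formal group. Compare [HT, III.4].

**(c)** The ring $R_1$ of Drinfeld level $q$ structures over $R$ is regular local, of dimension $d+1$, with residue field $\overline{\mathbb F}_q$. The coordinates $t_0,\dots,t_d$ of the universal basis of $\mathcal G[q]$ form a regular system of parameters. Over $R[1/q]$, it is the $GL_{d+1}(\mathbb F_q)$-torsor of bases of $\mathcal G[q]$ [Dr, Proposition 4.3].

Fix a large $\ell$ and suppose that $q\equiv1\pmod\ell$. Let $\tilde T\subset GL_{d+1}(\mathbb F_q)$ be the diagonal subgroup, and put $L=\operatorname{Frac}R_1$ and $L_0=L^{\tilde T}$.

Successive orders of vanishing along the chain of ideals $(t_0)\subset(t_0,t_1)\subset\cdots$ define a valuation on $L$, with value group $\mathbb Z^{d+1}$ and residue field $\overline{\mathbb F}_q$. The group $\tilde T$ multiplies each $t_i$ by a unit. So it preserves the valuation ring and acts trivially on the residue field. The inertia group of $L/L_0$ is therefore all of $\tilde T$.

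Extend the valuation to an algebraic closure $\bar L$. The inertia subgroup of $\operatorname{Gal}(\bar L/L_0)$ maps onto $\tilde T$. It is an extension of $\prod_{p\neq q}\mathbb Z_p^{d+1}$ by a pro-$q$ group [EP, §5.3]. A Sylow pro-$\ell$ subgroup $P$ is thus isomorphic to $\mathbb Z_\ell^{d+1}$. The map $P/\ell\to\tilde T/\ell$ is onto, and hence bijective.

The group $P$ acts on the algebraic closure of $\mathcal W[1/q]$ in $\bar L$. A closed pro-$\ell$ subgroup of the absolute Galois group of $\mathcal W[1/q]$ is trivial or isomorphic to $\mathbb Z_\ell$. So the kernel $P'$ of this action is a direct summand of $P$, of rank at least $d\ge3$.

It follows that $H^1(\tilde T)\to H^1(P')$ is onto and that $H^3(P')=\Lambda^3H^1(P')\ne0$. Hence some product $x_ax_bx_c$ of three coordinate classes of $\tilde T$ is nonzero on $P'$.

Let $\mathcal S'\to\mathcal S$ be the cover, over $F$, that parametrizes ordered decompositions of $\mathcal G[q]$ into lines. It carries the $\tilde T$-torsor of compatible bases. The field $L'=\bar L^{P'}$ contains both $L_0$ and $\bar F$. We thus obtain a map $\operatorname{Spec}L'\to\mathcal S'_{\bar F}$, along which this torsor pulls back to the one defined by $P'\to\tilde T$. Therefore $x_ax_bx_c$ is nonzero in
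$$H^3_{\text{ét}}(\mathcal S'_{\bar F})=H^3(\mathcal S'(\mathbb C))=\bigoplus_\nu H^3(\Gamma^{(\nu)}_{\mathfrak q}).$$
A transposition in $W$ negates $x_ax_bx_c$. By $(*)$, the prime $\mathfrak q$ is active for some $\Gamma^{(\nu)}$.

There are finitely many $\nu$. So, for one of them and for infinitely many $\ell$, the active primes have positive upper density. Proposition 3 gives $(D_1)$ for every finite-index subgroup of this $\Gamma^{(\nu)}$, and hence for $\Lambda$. ∎

## 8. Proof of Theorem A

A group is *good* if its cohomology with finite coefficients agrees with that of its profinite completion. Goodness is a commensurability invariant. Free groups and surface groups are good, and so is an extension of good groups whose kernel has type $FP_\infty$ [Se, I.2.6]. Hence virtually polycyclic groups and groups of circle bundles over hyperbolic surfaces are good. Lattices in $PSL_2(\mathbb C)$ are good by the virtual fibering theorem of Agol and Wise; see [AFW].

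**Lemma 9.** *Let $1\to A\to\Pi\to\Delta\to1$ be exact, with $\Delta$ good.*

*(a) If $A$ is finite, the extension is a direct product over some finite-index subgroup of $\Delta$.*

*(b) If $A=\mathbb Z^b$, there is a finite-index subgroup $\Delta_0\le\Delta$ such that, for each $\Delta'\le\Delta_0$ with preimage $\Pi'$,*
$$H^*(\Pi';\mathbb F_2)\cong H^*(\Delta';\mathbb F_2)\otimes H^*(\mathbb Z^b;\mathbb F_2)$$
*as graded vector spaces.*

*Proof.* (a) The centralizer of $A$ is a central extension of a finite-index subgroup of $\Delta$ by the centre of $A$. By goodness, its class vanishes on a further finite-index subgroup. A splitting there gives the direct product.

(b) Apply (a) to $\Pi/2A$. Then $H^1(\Pi';\mathbb F_2)\to H^1(A;\mathbb F_2)$ is onto. The cohomology of $A$ is generated in degree one, so the Leray–Hirsch theorem applies. ∎

### The values in cases 1–3

A poly-$\mathbb Z$ group of Hirsch length $h$ has a presentation with $h$ generators and $\binom h2$ relations. Its finite-index subgroups are again poly-$\mathbb Z$ of Hirsch length $h$. So $\operatorname{sdef}\ge h-\binom h2$ in case 1.

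Conversely, every virtually polycyclic group of Hirsch length $h$ has a finite-index subgroup with mod 2 Poincaré polynomial $(1+t)^h$. This follows by induction from Lemma 9(b), since an infinite such group has a normal subgroup $\mathbb Z^b$ with $b\ge1$. By (2), $\operatorname{sdef}=h-\binom h2=h(3-h)/2$.

In case 2, an orientable hyperbolic surface has a fundamental group of deficiency $1-\chi$, which grows linearly in covers.

In case 3, we use Epstein's computation [Ep]. A compact orientable aspherical 3-manifold has a fundamental group of deficiency 0 if it is closed, and of deficiency 1 if its boundary is a nonempty union of tori.

### All other lattices

We show that a non-exceptional lattice $\Gamma$ outside cases 1–3 has $(D_1)$. Its finite-index subgroups satisfy the same hypotheses, so this also gives $\operatorname{sdef}(\Gamma)=-\infty$.

The group $\bar G$ is nontrivial, since otherwise $\Gamma$ is in case 1. As $N$ is finitely generated, $(D_a)$ passes from $\bar\Gamma$ to $\Gamma$.

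If $\bar G$ has rank at least 2, Proposition 2 gives $(D_2)$. This holds for every lattice with such a $\bar G$, which proves the last assertion of the theorem.

Suppose that $\bar G$ has rank one. If its symmetric space has dimension 4, then $(D_1)$ follows from Lott's linear bound [Lo, Theorem 3]. In dimension at least 5, apply Corollary 7 and Proposition 8.

There remain $\bar G=PSL_2(\mathbb R)$ and $\bar G=PSL_2(\mathbb C)$.

*Claim.* An extension $1\to\mathbb Z^b\to\Pi\to\Delta\to1$ has $(D_1)$ if either

- $\Delta$ is a finite-area hyperbolic surface group and $b\ge2$, or
- $\Delta$ is one of the 3-manifold groups in case 3 and $b\ge1$.

Take a finite-index subgroup $\Delta'\le\Delta_0$ as in Lemma 9(b), with mod 2 Betti numbers $\beta_i$. By (2),
$$\operatorname{def}(\Pi')\le b-(b-1)\beta_1-\beta_2 .$$
In the second case $\beta_2\ge\beta_1-1$, because the Euler characteristic is zero. So in both cases $\operatorname{def}(\Pi')\le b+1-\beta_1$. By Lemma 1, applied to the base in the case of a circle bundle, we can make $\beta_1\ge m$ with index at most $m^{Cm}$. This proves the claim.

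Divide $\Gamma$ by a characteristic poly-$\mathbb Z$ subgroup of finite index in $N$, and apply Lemma 9(a). After passing to a finite-index subgroup of $\Gamma$, we may then assume that $N$ is poly-$\mathbb Z$ and that $\bar\Gamma$ is torsion-free.

If $N$ were trivial, we would be in case 2 or 3. So $H_1(N;\mathbb Z)/\text{torsion}\cong\mathbb Z^b$ with $b\ge1$. Let $N_1$ be the kernel of $N\to\mathbb Z^b$. If $\bar G=PSL_2(\mathbb C)$ or $b\ge2$, the claim applies to $\Gamma/N_1$.

Otherwise, after passing to a subgroup of index at most two, $\Delta=\Gamma/N_1$ is the group of a circle bundle over a hyperbolic surface. Since $\Gamma$ is not in case 3, $N_1$ is a nontrivial poly-$\mathbb Z$ group. Let $N_2$ be the kernel of $N_1\to H_1(N_1;\mathbb Z)/\text{torsion}$. Then the claim applies to $\Gamma/N_2$.

In each case the kernel is finitely generated, so $\Gamma$ has $(D_1)$. ∎
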